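\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pk}{\mathfrak{a}}

\begin{document}
\title[A short proof of the tail estimates]{Extremes of the 2d scale-inhomogeneous discrete
Gaussian free field: A short proof of the tail estimates}
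\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fels' tail estimates for the maximum of the scale-inhomogeneous
discrete Gaussian free field with finitely many scales, and hence of the logarithmic
correction and of tightness. No result on maxima of branching random walks or free fields is
assumed. The right tail is reduced by the Sudakov--Fernique inequality to the ballot theorem
for a straight barrier. The left tail follows from the right tail by log-concavity, and is
obtained for deviations of every size.
\end{abstract}
\maketitle

\section{Introduction}
The maximum of a log-correlated Gaussian field is usually located in three steps: a first
moment bound below a curved barrier, a truncated second moment bound, and an amplification
argument that turns a positive probability into a high one. Fels \cite{Fels} carried out this
programme for the scale-inhomogeneous discrete Gaussian free field of Arguin and Ouimet
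\cite{AO}, in which each range of scales has its own variance. His proof rests on earlier tail
theorems for the time-inhomogeneous branching random walk and for the homogeneous field. In
this paper we prove his theorem from classical Gaussian and random walk estimates, with no
curved barrier and no amplification step.

\subsection{The 2d discrete Gaussian free field}
For a rectangle $B\subset\Z^2$, let $\partial B$ be the set of points of $B$ with a neighbour
outside $B$, and let $B^o=B\setminus\partial B$. Let $W$ be simple random walk and $\tau_B$ the
first time at which it is not in $B^o$. The Green function
\[
G_B(v,z)=\frac{\pi}{2}\,\E_v\Big[\sum_{i<\tau_B}\one_{W_i=z}\Big]
\]
is symmetric and vanishes unless $v,z\in B^o$. The discrete Gaussian free field (DGFF) on
$V_N=([0,N)\cap\Z)^2$ is the centred Gaussian field $\phi$ with covariance $G_{V_N}$.

\subsection{The 2d scale-inhomogeneous discrete Gaussian free field}
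For $v\in V_N$ and $0<\lambda<1$, let
$[v]_\lambda=\{z\in V_N:\|z-v\|_\infty\le\frac12N^{1-\lambda}\}$. Put $[v]_0=V_N$ and
$[v]_1=\{v\}$, and write
\[
\phi_v(\lambda)=\E\big[\phi_v\,\big|\,\phi_z,\ z\notin[v]_\lambda^o\big].
\]
Fix scales $0=\lambda_0<\dots<\lambda_M=1$ and numbers $\sigma_1,\dots,\sigma_M\ge0$. Let
$\sigma$ be the step function equal to $\sigma_i$ on $[\lambda_{i-1},\lambda_i)$, let
$\I_{\sigma^2}(\lambda)=\int_0^\lambda\sigma^2(s)\,ds$, and normalise so that
$\I_{\sigma^2}(1)=1$.

\begin{definition}
The $(\sigma,\lambda)$-DGFF on $V_N$ and its maximum are
\[
\psi_v=\sum_{i=1}^M\sigma_i\big(\phi_v(\lambda_i)-\phi_v(\lambda_{i-1})\big),
\qquad \psi_N^*=\max_{v\in V_N}\psi_v .
\]
\end{definition}

\section{Main result}
Write the concave hull of $\I_{\sigma^2}$ as $\I_{\bar\sigma^2}$. It has slopes
$\bar\sigma_1^2>\dots>\bar\sigma_m^2\ge0$ on the intervals between points
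$0=\lambda^0<\dots<\lambda^m=1$, and it agrees with $\I_{\sigma^2}$ at these points. As in
\cite{Fels}, we assume that for each $j$ one of the following holds, and we define $w_j$
accordingly:
\begin{equation}\label{eq:ass}
\I_{\sigma^2}=\I_{\bar\sigma^2}\text{ on }(\lambda^{j-1},\lambda^j)\quad(w_j=3),
\qquad
\I_{\sigma^2}<\I_{\bar\sigma^2}\text{ on }(\lambda^{j-1},\lambda^j)\quad(w_j=1).
\end{equation}
In particular $\sigma_1=\bar\sigma_1$ if and only if $w_1=3$. With
$\Delta\lambda^j=\lambda^j-\lambda^{j-1}$, set
\[
m_N=\sum_{j=1}^m\Big(2\bar\sigma_j\Delta\lambda^j\log N
-\frac{w_j\bar\sigma_j}{4}\log\big(\Delta\lambda^j\log_2N\big)\Big).
\]

\begin{thm}\label{thm:main}
Assume \eqref{eq:ass}. There are constants $C,c,N_0>0$ such that for all $N\ge N_0$ and
$x\in[0,\sqrt{\log N}]$,
\begin{equation}\label{eq:right}
C^{-1}(1+x\one_{\sigma_1=\bar\sigma_1})e^{-2x/\bar\sigma_1}
\le\P(\psi_N^*\ge m_N+x)\le
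C(1+x\one_{\sigma_1=\bar\sigma_1})e^{-2x/\bar\sigma_1},
\end{equation}
and for all $y\ge0$,
\begin{equation}\label{eq:left}
\P(\psi_N^*\le m_N-y)\le Ce^{-cy}.
\end{equation}
\end{thm}

This is \cite[Theorem 2.1]{Fels}, where \eqref{eq:left} is stated for
$y\le(\log\log N)^{2/3}$. The integer $N$ need not be a power of two, and some of the
$\sigma_i$ may vanish. The finitely many $2\le N<N_0$ are covered by adjusting the constants,
except that the lower bound cannot apply to those $N$, such as $N=2$, for which $\psi\equiv0$.

\begin{cor}\label{cor:tight}
Under \eqref{eq:ass}, the sequence $\psi_N^*-m_N$ is tight and $\E[\psi_N^*]=m_N+O(1)$.
\end{cor}

\subsection{Overview of related results}
For $\sigma\equiv1$, tightness is due to Bramson and Zeitouni \cite{BZ}, and tail estimates to
Ding \cite{Ding} and to Ding and Zeitouni \cite{DZ}. Acosta \cite{Acosta} and Ding, Roy and
Zeitouni \cite{DRZ} treated general log-correlated fields. The leading order of $\psi_N^*$ was
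found in \cite{AO}. For branching random walks with piecewise constant variance, the
logarithmic correction was obtained by Fang and Zeitouni \cite{FZ}, Mallein \cite{Mallein} and
Ouimet \cite{Ouimet}.

The closest work is \cite{Fels}. There the upper bound in \eqref{eq:right} is deduced from a
theorem of \cite{Mallein}. The lower bound uses \cite{Ding} when $w_j=3$, and a second moment
computation in a curved tube when $w_j=1$. The left tail is proved by sprinkling, further
applications of Slepian's lemma and the FKG inequality.

Several of our ingredients are borrowed. The plan of comparing with a branching random walk
from above and a modified branching random walk from below comes from \cite{BZ} and is also
followed in \cite{Fels}. Attaching independent local fields to the leaves goes back at least
to \cite{Acosta}. Splitting a path at an extremum is a device of A\"id\'ekon
\cite[Section 3.1]{Aidekon}, who combines it with a two-step barrier. Second moment estimates
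with straight barriers appear in \cite{AS,Roberts}. The observation that convexity bounds the
left tail of a convex Gaussian functional in terms of its right tail is due to Paouris and
Valettas \cite{PV}. Our contribution is the argument outlined next, which combines these ideas
so that most of the usual steps become unnecessary.

\subsection{Idea of proof}
There are four simplifications.

(1) We compare the quantities $\E(\max-t)_+$ instead of the tail probabilities. The
Sudakov--Fernique inequality does this without any matching of variances, and the boundary of
$V_N$ needs no separate treatment.

(2) We index the scales by accumulated variance. Every path is then a random walk with steps of
variance one, and the profile $\sigma$ only determines how many points there are at each scale.

(3) For the upper bound we split the path of a high point at its own maximum. Both pieces stay
below a horizontal line. The probability that the second piece exists is at most
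$\min(1,s)\le s^{3/4}$, where $s$ is a first moment, and the resulting sum converges because
$\frac34\cdot\frac32>1$. The same ballot estimate gives the second moment bound.

(4) The distribution function of $\psi_N^*$ is log-concave. By \eqref{eq:right} it increases by
a definite factor over a bounded interval, so it decays exponentially to the left of that
interval.

\medskip
\noindent\textit{Outline of the paper:}
Section~\ref{sec:aux} introduces the two comparison fields. Section~\ref{sec:tails} proves the
upper and lower bounds on the right tail and then the bound on the left tail.
Appendix~\ref{app:A} lists the classical tools, and Appendix~\ref{app:B} proves the covariance
estimates. Throughout, $N$ is large, and the constants $c,C$ and those implicit in $O(\cdot)$
and $\asymp$ depend only on the parameters $\sigma_i,\lambda_i$.

\section{Auxiliary processes and covariance estimates}\label{sec:aux}
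Put $n=\log N$, $\sigma_{\max}=\max_i\sigma_i$ and $A(t)=n\I_{\sigma^2}(t/n)$ for $t\in[0,n]$.
Let $J\in\{m-1,m\}$ be the number of positive $\bar\sigma_j$, and let $\rho=N^{1-\lambda^J}$.
Thus $A(n\lambda^J)=n$, and $\rho=1$ unless $\sigma_M=0$.

Let $\ell$ be a large integer, to be fixed in the proof of Lemma~\ref{lem:comp}. Set $K_0=0$
and, for $1\le j\le J$,
\[
K_j=\lfloor A(n\lambda^j)\rfloor-\ell,\qquad
T_j=K_j-K_{j-1}=\bar\sigma_j^2\Delta\lambda^jn+O(1),\qquad \beta_j=2/\bar\sigma_j .
\]
Then $\beta_1<\dots<\beta_J$ and $K:=K_J=\lfloor n\rfloor-\ell$. For $0\le k\le K$, let
\[
t_k=\min\{t:A(t)=k\},\qquad r_k=Ne^{-t_k}.
\]
So $r_k$ is the length scale at which variance $k$ has been accumulated. We call the steps
between $K_{j-1}$ and $K_j$ \emph{block $j$}, and within that block we write
$i^*=\min(i,T_j-i)$.

\begin{lemma}\label{lem:scales}
We have $r_{k+1}\le e^{-1/\sigma_{\max}^2}r_k$ and $\rho\le r_K\le C\rho$. There is $\delta>0$
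such that, for $k=K_{j-1}+i$ with $0\le i\le T_j$,
\begin{align}
(r_k/r_{K_j})^2&\asymp e^{\beta_j^2(T_j-i)/2}
&&\text{if }w_j=3\text{ or }i=0,\label{eq:count3}\\
(r_k/r_{K_j})^2&\le Ce^{\beta_j^2(T_j-i)/2-\delta i^*}
&&\text{if }w_j=1.\label{eq:count1}
\end{align}
\end{lemma}
\begin{proof}
Since $A$ is $\sigma_{\max}^2$-Lipschitz, $t_{k+1}-t_k\ge\sigma_{\max}^{-2}$. Since
$\I_{\sigma^2}$ lies below its hull and touches it at $\lambda^j$, its slope just to the left
of $\lambda^j$ is at least $\bar\sigma_j^2>0$. Hence $n\lambda^j-C\le t_{K_j}\le n\lambda^j$.
This proves the first two claims. With $D(t)=n\I_{\bar\sigma^2}(t/n)-A(t)$, it also gives
\[
T_j-i=A(t_{K_j})-A(t_k)=\bar\sigma_j^2(t_{K_j}-t_k)+D(t_k)+O(1).
\]
Therefore $(r_k/r_{K_j})^2\asymp\exp\big(\beta_j^2(T_j-i-D(t_k))/2\big)$. If $w_j=3$ or $i=0$,
then $D(t_k)=O(1)$. If $w_j=1$, then $\I_{\bar\sigma^2}-\I_{\sigma^2}$ is piecewise linear and
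positive on $(\lambda^{j-1},\lambda^j)$, so it is at least $c$ times the distance to the
endpoints. Thus $D(t_k)\ge ci^*-C$.
\end{proof}

We absorb the logarithmic correction into a drift. Define $\gamma_j>0$ and $\mu$ by
\begin{equation}\label{eq:gamma}
\gamma_j^2=\beta_j^2-w_j\frac{\log(T_j+1)}{T_j},\qquad \mu=\sum_{j=1}^J\gamma_jT_j .
\end{equation}
Expanding the square root gives
$\gamma_jT_j=\beta_jT_j-\frac{w_j}{2\beta_j}\log T_j+O(1)$, so
\begin{equation}\label{eq:mu}
\mu=m_N+O(1),\qquad 0<\beta_j-\gamma_j\le C\frac{\log n}{n}.
\end{equation}

\begin{definition}[Branching random walk]\label{def:R}
For $1\le k\le K$, partition $V_N$ by the dyadic grid whose mesh is the power of two in
$(r_k/2,r_k]$. The cells form generation $k$ of a tree with root $V_N$; cells of different
generations count as different nodes. Let $Q_k(v)$ be the node of generation $k$ containing
$v$. Attach a standard Gaussian $\eta_Q$ to every node. To every leaf $Q$ attach also a
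standard Gaussian $\eta'_Q$ and a copy $\psi^Q$ of $\psi$, and choose a point $o_Q\in Q$. All
these random objects are independent. For $v$ in the leaf $Q$, set
\[
R_v=\sum_{k=1}^K\eta_{Q_k(v)}+\zeta_v,\qquad
\zeta_v=\sqrt{2\ell}\,\eta_Q'+\psi^Q_v-\psi^Q_{o_Q}.
\]
\end{definition}
A node of generation $k$ has at most $C(r_k/r_{k'})^2$ descendants in generation $k'\ge k$.

\begin{definition}[Modified branching random walk]\label{def:Y}
Let $V_N'=V_N\cap[N/4,3N/4]^2$ and $\Lambda=V_N'\cap\lceil r_K\rceil\Z^2$, so that
$|\Lambda|\asymp(N/r_K)^2$. Given independent white noises $\mathcal W_1,\dots,\mathcal W_K$ on
$\R^2$, set
\[
g_k(v)=r_k^{-1}\mathcal W_k\big(v+[0,r_k]^2\big),\qquad
Y_v=\sum_{k=1}^Kg_k(v),\qquad v\in\Lambda .
\]
\end{definition}
For $u\ne v$, let $\kappa(u,v)$ be the number of $k\in\{1,\dots,K\}$ with
$r_k>\|u-v\|_\infty$. The $g_k(v)$ are standard Gaussians, and $g_k(u)$ and $g_k(v)$ are
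independent for $k>\kappa(u,v)$. Distinct points of $\Lambda$ have $\kappa(u,v)<K$.

\subsection{Covariance estimates}
Write $|z|=\max(1,\|z\|_\infty)$ and $q=q(u,v)=n-\log|u-v|$. The next lemma is proved in
Appendix~\ref{app:B}.

\begin{lemma}\label{lem:cov}
There is a constant $C_0$ such that:
\begin{itemize}
\item[i.] for $u,v\in V_N$, $\ \E\psi_v^2\le n+C_0$ and
$\E(\psi_u-\psi_v)^2\le2(n-A(q))+C_0$;
\item[ii.] for $u,v\in V_N'$, $\ \E\psi_v^2\ge n-C_0$ and
$\E(\psi_u-\psi_v)^2\ge2(n-A(q))-C_0$;
\item[iii.] for $u,v\in V_N$, $\ \E(\psi_u-\psi_v)^2\le C_0(|u-v|/\rho)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:comp}
If $\ell$ is large enough, then for all $t\in\R$,
\[
\E\Big(\max_{\Lambda}Y-t\Big)_+\le\E(\psi_N^*-t)_+\le\E\Big(\max_{V_N}R-t\Big)_+ .
\]
\end{lemma}
\begin{proof}
Let $C_1=4/(1-e^{-1/\sigma_{\max}^2})$ and fix $\ell\ge C_0+C_1+1$. By
Theorem~\ref{thm:SF}, it suffices to compare the variances of the fields and of their
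increments. By Lemma~\ref{lem:cov}, $\E Y_v^2=K\le\E\psi_v^2$ on $\Lambda$ and
$\E\psi_v^2\le K+2\ell\le\E R_v^2$ on $V_N$.

Let $u\ne v$ and $\kappa=\kappa(u,v)$. Since $r_k>\|u-v\|_\infty$ means $t_k<q$, we have
$\kappa\le A(q)$, and $A(q)\le\kappa+1$ if $\kappa<K$.

If $u,v$ lie in the same leaf, then $R_u-R_v$ has the law of $\psi_u-\psi_v$. Otherwise they
share at most $\kappa$ nodes besides the root, and
\[
\E(R_u-R_v)^2\ge2(K-\kappa)+4\ell\ge2(n-A(q))+C_0\ge\E(\psi_u-\psi_v)^2 .
\]
For $u,v\in\Lambda$ we have $\E(g_k(u)-g_k(v))^2\le\min(2,4\|u-v\|_\infty/r_k)$. The terms with
$k\le\kappa$ sum to at most $C_1$, because $r_k$ decays geometrically. Hence
\[
\E(Y_u-Y_v)^2\le2(K-\kappa)+C_1\le2(n-A(q))-C_0\le\E(\psi_u-\psi_v)^2 .\qedhere
\]
\end{proof}

\section{Tail estimates and tightness}\label{sec:tails}
The tails will be measured against
\[
\Theta_j(x)=(1+x\one_{w_j=3})e^{-\gamma_jx},\qquad x\ge0 .
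\]
When a block $j$ is fixed, we drop the index from $T,\beta,\gamma,w$. Let $S$ be a random walk
started at $0$ with $\mathcal N(-\gamma,1)$ steps. For $0\le k\le T$ and $a,b\ge0$, put
\[
p_k(a,b)=\P\Big(\max_{i\le k}S_i\le a,\ a-S_k\in[b,b+1]\Big),\qquad
\eps_k=\bigg(\frac{(T+1)^{k/T}}{k+1}\bigg)^{w/2}.
\]
Concavity of the logarithm gives $\eps_k\le1$. Moreover $\eps_T=1$, and
\begin{equation}\label{eq:eps}
\eps_k\eps_{T-k}=\Big(\frac{T+1}{(k+1)(T-k+1)}\Big)^{w/2}\le C(1+k^*)^{-w/2}.
\end{equation}

\begin{lemma}\label{lem:walk}
Let $0\le k\le T$, $a,b\ge0$, $y\in\R$ and $1\le x\le3\sqrt n$. If $w=1$, then
\begin{equation}\label{eq:w1}
\P(S_k\ge y)\le Ce^{-\beta^2k/2-\gamma y},\qquad
\P(S_T\in[x-1,x])\asymp e^{-\beta^2T/2}\,\Theta_j(x).
\end{equation}
If $w=3$, then
\begin{equation}\label{eq:w3}
p_k(a,b)\le C\eps_k(1+a)(1+b)e^{-\beta^2k/2-\gamma(a-b)},\qquad
p_T(x,0)\asymp e^{-\beta^2T/2}\,\Theta_j(x).
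\end{equation}
\end{lemma}
\begin{proof}
The law of $(S_i)_{i\le k}$ has density $e^{-\gamma X_k-\gamma^2k/2}$ with respect to that of a
centred walk $X$. By \eqref{eq:gamma},
\[
e^{-\gamma^2k/2}(k+1)^{-w/2}=\eps_k\,e^{-\beta^2k/2}.
\]
For $w=1$, use that the density of $X_k$, $k\ge1$, is at most $C(k+1)^{-1/2}$, and that the
density of $X_T$ is of order $T^{-1/2}$ on $[0,3\sqrt n]$. The case $k=0$ is trivial. For
$w=3$, use the ballot estimates of Lemma~\ref{lem:ballot}.
\end{proof}

The upper bound on the right tail is proved one block at a time.

\begin{prop}\label{prop:upper}
For all $x\ge0$, $\ \P(\max_{V_N}R\ge\mu+x)\le C\,\Theta_1(x)$.
\end{prop}
\begin{proof}
For a node $Q$ of generation $K_j$, $0\le j\le J$, let
\[
\xi_Q=\max_{v\in Q}\Big(\sum_{k>K_j}\eta_{Q_k(v)}+\zeta_v\Big)-\sum_{j'>j}\gamma_{j'}T_{j'} .
\]
At the root this is $\max R-\mu$. We show by downward induction on $j=J,\dots,1$ that
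\begin{equation}\label{eq:ind}
\P(\xi_Q\ge x)\le C\,\Theta_j(x)
\quad\text{for all }x\ge0\text{ and all }Q\text{ of generation }K_{j-1}.
\end{equation}
Fix $j$ and $Q$. Choose $\alpha\in(\beta,\frac54\beta]$, independent of $N$, with
$\alpha<\beta_{j+1}$ if $j<J$. Every node $Q'$ of generation $K_j$ satisfies
\begin{equation}\label{eq:mom}
\E e^{\alpha\xi_{Q'}}\le C .
\end{equation}
For $j<J$ this follows from the induction hypothesis, since $\gamma_{j+1}\to\beta_{j+1}$. For
$j=J$ it follows from Lemma~\ref{lem:cov}\,iii and Theorem~\ref{thm:DB}, since leaves have side
at most $C\rho$.

For a node $P$ lying $k\le T$ generations below $Q$, let $S(P)$ be the sum of the $k$ variables
$\eta-\gamma$ on the path from $Q$ (excluded) to $P$. Then
\[
\xi_Q=\max_{Q'}\big(S(Q')+\xi_{Q'}\big),
\]
where $Q'$ runs over the descendants of $Q$ in generation $K_j$. The $\xi_{Q'}$ are independent
of $S$, and by \eqref{eq:count3} there are at most $Ce^{\beta^2T/2}$ of them.

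\smallskip\noindent\emph{Case $w=1$.} A union bound, \eqref{eq:w1} and \eqref{eq:mom} give
\[
\P(\xi_Q\ge x)\le C\max_{Q'}\E e^{-\gamma(x-\xi_{Q'})}\le Ce^{-\gamma x}.
\]

\noindent\emph{Case $w=3$.} Suppose that $S(Q')+\xi_{Q'}\ge x$. Let $P$ be a node at which $S$
is maximal on the path from $Q$ to $Q'$, endpoints included, and let $y=\lceil S(P)\rceil\ge0$.
Then both of the following events occur:
\begin{itemize}
\item[] $\mathcal A(P,y)$: $S\le y$ on the path from $Q$ to $P$, and $S(P)\ge y-1$;
\item[] $\mathcal B(P,y)$: for some $Q'$ descending from $P$, we have $S\le S(P)$ on the path
from $P$ to $Q'$ and $\xi_{Q'}\ge x-y+S(P)-S(Q')$.
\end{itemize}
For fixed $P$ and $y$ these events are independent. Let $P$ lie $k$ generations below $Q$. By
\eqref{eq:count3} there are at most $Ce^{\beta^2k/2}$ such nodes, and each has at most
$Ce^{\beta^2(T-k)/2}$ descendants $Q'$. By \eqref{eq:w3}, \eqref{eq:mom} and
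$\alpha-\gamma\ge c$,
\begin{align*}
\P(\mathcal A(P,y))&=p_k(y,0)\le C\eps_k(1+y)e^{-\beta^2k/2-\gamma y},\\
\P(\mathcal B(P,y))&\le Ce^{\beta^2(T-k)/2}\sum_{b=0}^\infty p_{T-k}(0,b)\,e^{-\alpha(x-y+b)}
\le C\eps_{T-k}\,e^{\alpha(y-x)} .
\end{align*}
Also $\P(\mathcal B(P,y))\le1$. Summing over $P$ and $y$ gives
\[
\P(\xi_Q\ge x)\le C\sum_{k=0}^T\sum_{y=0}^\infty(1+y)e^{-\gamma y}\,
\eps_k\min\big(1,\eps_{T-k}e^{\alpha(y-x)}\big).
\]
As $\eps_k,\eps_{T-k}\le1$, we have
$\eps_k\min(1,\eps_{T-k}s)\le(\eps_k\eps_{T-k})^{3/4}\min(s,s^{3/4})$ for all $s>0$. Take
$s=e^{\alpha(y-x)}$. Since $\frac34\alpha+c\le\gamma\le\alpha-c$, we have
$e^{-\gamma y}\min(s,s^{3/4})\le e^{-\gamma x-c|y-x|}$. By \eqref{eq:eps},
\[
\P(\xi_Q\ge x)\le Ce^{-\gamma x}\sum_{k=0}^T(1+k^*)^{-9/8}\sum_{y=0}^\infty(1+y)e^{-c|y-x|}
\le C(1+x)e^{-\gamma x}.
\]
This proves \eqref{eq:ind}.
\end{proof}

For the lower bound we use the second moment method. Fix a block $j$ and $1\le x\le3\sqrt n$.
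For $v\in\Lambda$ and $0\le i\le T$, let
$S_i^v=\sum_{k=K_{j-1}+1}^{K_{j-1}+i}(g_k(v)-\gamma)$, which is a copy of $S$. Define
\[
\cE_v^j(x)=\big\{S_i^v\le x+f_i\text{ for all }i\le T,\ \ S_T^v\in[x-1,x]\big\},\qquad
f_i=\begin{cases}0,&w=3,\\ L+\theta i^*,&w=1.\end{cases}
\]
Here $\theta=\delta/(2\beta)$, and $L$ is a constant so large that
$2e^{-L\theta}\sum_{i\ge1}e^{-\theta^2i/2}\le\frac12$.

\begin{lemma}\label{lem:moments}
We have
\begin{equation}\label{eq:first}
\P(\cE_v^j(x))\asymp\Theta_j(x)\,(r_{K_j}/r_{K_{j-1}})^2 .
\end{equation}
If $\kappa(u,v)=k=K_{j-1}+i$ with $0\le i<T$, then
\begin{equation}\label{eq:second}
\P(\cE_u^j(x)\cap\cE_v^j(x))\le C\,\P(\cE_v^j(x))\,(r_{K_j}/r_k)^2(1+i^*)^{-3/2}.
\end{equation}
\end{lemma}
\begin{proof}
For $w=3$, \eqref{eq:first} follows from \eqref{eq:w3} and \eqref{eq:count3}. For $w=1$, the
bridge $S_i^v-\frac iTS_T^v$ is centred, is independent of $S_T^v$, and has variance at most
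$i^*$. The probability that it exceeds $f_i$ for some $i$ is at most
$\sum_{0<i<T}e^{-f_i^2/(2i^*)}\le\frac12$. Hence $\P(\cE_v^j(x))\asymp\P(S_T\in[x-1,x])$, and
\eqref{eq:w1} and \eqref{eq:count3} apply.

For \eqref{eq:second}, let $H_v=\P(\cE_v^j(x)\mid\mathcal W_1,\dots,\mathcal W_k)$. The steps
after $k$ at $u$ and at $v$ are independent, and $H_u$ and $H_v$ have the same law. By
Cauchy--Schwarz,
\[
\P(\cE_u^j(x)\cap\cE_v^j(x))=\E[H_uH_v]\le\E[H_v^2].
\]
If $w=1$, then \eqref{eq:w1}, $\gamma\theta\le\delta/2$ and \eqref{eq:count1} give
\[
H_v\le\P(S_{T-i}\ge-1-f_i)\le Ce^{-\beta^2(T-i)/2+\delta i^*/2}
\le C(r_{K_j}/r_k)^2e^{-\delta i^*/2}.
\]
Since $\E H_v=\P(\cE_v^j(x))$, this proves \eqref{eq:second}. If $w=3$, then $H_v$ equals
$p_{T-i}(x-S_i^v,0)$ on the event $\{\max_{i'\le i}S_{i'}^v\le x\}$ and vanishes off it. By
\eqref{eq:w3},
\begin{align*}
\E[H_v^2]&\le C\sum_{b=0}^\infty p_i(x,b)
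\Big(\eps_{T-i}(1+b)e^{-\beta^2(T-i)/2-\gamma b}\Big)^2\\
&\le C\,\Theta_j(x)e^{-\beta^2T/2}\cdot e^{-\beta^2(T-i)/2}\cdot\eps_i\eps_{T-i}.
\end{align*}
Now apply \eqref{eq:w3}, \eqref{eq:count3} and \eqref{eq:eps} to the three factors.
\end{proof}

\begin{prop}\label{prop:lower}
For $1\le x\le3\sqrt n$, $\ \P(\max_\Lambda Y\ge\mu+x-1)\ge c\,\Theta_1(x)$.
\end{prop}
\begin{proof}
Let $\cE_v=\cE_v^1(x)\cap\bigcap_{j=2}^J\cE_v^j(1)$ and $Z=\sum_{v\in\Lambda}\one_{\cE_v}$. On
$\cE_v$ we have $Y_v\ge\mu+x-1$. Different blocks are independent, so \eqref{eq:first} gives
\[
\E Z\asymp|\Lambda|\,(r_K/N)^2\,\Theta_1(x)\asymp\Theta_1(x).
\]
Let $u\ne v$, and write $\kappa(u,v)=k=K_{j-1}+i$ with $0\le i<T_j$. In the blocks before $j$
we discard the conditions on $u$. In block $j$ we use \eqref{eq:second}. In the blocks after
$j$ the events for $u$ and $v$ are independent, and we use \eqref{eq:first} for $u$. This
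yields
\[
\P(\cE_u\cap\cE_v)\le C\,\P(\cE_v)\,(r_K/r_k)^2(1+i^*)^{-3/2}.
\]
Given $v$ and $k$, there are at most $C(r_k/r_K)^2$ such points $u$, because
$\|u-v\|_\infty<r_k$. The sum of $(1+i^*)^{-3/2}$ over $i$ and $j$ is bounded, so
$\E Z^2\le C\,\E Z$. Therefore $\P(Z\ge1)\ge(\E Z)^2/\E Z^2\ge c\,\Theta_1(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Right tail.} Let $U(x)=\E(\psi_N^*-\mu-x)_+$. Combine Lemma~\ref{lem:comp} with the
integral of Proposition~\ref{prop:upper}, and with Proposition~\ref{prop:lower} at $x+2$. This
gives
\[
U(x)\le C\,\Theta_1(x)\quad(x\ge0),\qquad
U(x)\ge c\,\Theta_1(x)\quad(0\le x\le2\sqrt n).
\]
For every $L_1>0$ we have
\[
\P(\psi_N^*\ge\mu+x+1)\le U(x)\le L_1\,\P(\psi_N^*>\mu+x)+U(x+L_1).
\]
Since $\Theta_1(x+L_1)\le(1+L_1)e^{-\gamma_1L_1}\Theta_1(x)$, a large constant $L_1$ ensures
that $U(x+L_1)\le U(x)/2$ on $[0,2\sqrt n]$. A bounded shift of $x$ changes $\Theta_1$ by a
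bounded factor, and $\mu=m_N+O(1)$. Hence
\begin{equation}\label{eq:tails}
\begin{aligned}
\P(\psi_N^*\ge m_N+x)&\le C\,\Theta_1(x)&&(x\ge0),\\
\P(\psi_N^*>m_N+x)&\ge c\,\Theta_1(x)&&(0\le x\le\sqrt n).
\end{aligned}
\end{equation}
By \eqref{eq:mu}, $e^{-\gamma_1x}\asymp e^{-2x/\bar\sigma_1}$ on $[0,\sqrt n]$. This proves
\eqref{eq:right}.

\smallskip\noindent\emph{Left tail.} Let $F(t)=\P(\psi_N^*\le m_N+t)$. By \eqref{eq:tails},
there are constants $c_0\in(0,1)$ and $L_2>0$ with $F(0)\le1-c_0$ and $F(L_2)\ge1-c_0/2$. By
Theorem~\ref{thm:LC}, $F(0)^{L_2+y}\ge F(-y)^{L_2}F(L_2)^y$ for $y\ge0$. Thus
\[
F(-y)\le\Big(\frac{F(0)}{F(L_2)}\Big)^{y/L_2}\le\Big(\frac{1-c_0}{1-c_0/2}\Big)^{y/L_2},
\]
which is \eqref{eq:left}.
\end{proof}

Corollary~\ref{cor:tight} follows by integrating \eqref{eq:left} and the upper bound in
\eqref{eq:tails}.

\begin{rem}
Let $\Phi$ be the standard normal distribution function. By Ehrhard's inequality,
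$\Phi^{-1}\circ F$ is concave (see \cite{PV}). Using this in place of the concavity of $\log F$
improves the right-hand side of \eqref{eq:left} to $Ce^{-cy^2}$.
\end{rem}

\appendix
\section{Gaussian comparison and ballot estimates}\label{app:A}
\begin{thm}[Sudakov--Fernique]\label{thm:SF}
Let $X,X'$ be centred Gaussian vectors with the same finite index set. If $\E X_v^2\le\E X_v'^2$
and $\E(X_u-X_v)^2\le\E(X_u'-X_v')^2$ for all $u,v$, then
$\E(\max X-t)_+\le\E(\max X'-t)_+$ for all $t\in\R$.
\end{thm}
The Sudakov--Fernique inequality $\E\max X\le\E\max X'$ holds for Gaussian vectors with
$\E X_v=\E X_v'$ and $\E(X_u-X_v)^2\le\E(X_u'-X_v')^2$, centred or not
\cite[Theorem 2.2.3]{AT}. Theorem~\ref{thm:SF} is obtained by appending to both vectors a
coordinate equal to the constant $t$.

\begin{thm}[Dudley, Borell]\label{thm:DB}
Let $X$ be a centred Gaussian process on a finite subset of a square of side $s$ in $\R^2$.
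Suppose that $X$ vanishes at one point and that
$\E(X_u-X_v)^2\le D(\|u-v\|_\infty/s)^{1/2}$ for all $u,v$. Then, for $\alpha>0$,
$\E e^{\alpha\max X}$ is bounded by a constant depending only on $D$ and $\alpha$.
\end{thm}
Indeed, the covering numbers in the canonical metric are $O(1+\eps^{-8})$. Dudley's bound
\cite[Theorem 1.3.3]{AT} controls $\E\max X$, and Borell's inequality \cite[Theorem 2.1.1]{AT}
gives a Gaussian tail above the mean.

\begin{thm}[Pr\'ekopa]\label{thm:LC}
For a Gaussian vector $X$, the function $t\mapsto\P(\max X\le t)$ is log-concave.
\end{thm}
Indeed, $X$ is an affine image of a standard Gaussian vector, whose law is a log-concave measure
\cite{Prekopa}. The convex sets $D_t=\{\max X\le t\}$ satisfy
$(1-a)D_s+aD_t\subset D_{(1-a)s+at}$ for $a\in[0,1]$.

\begin{lemma}[Ballot estimates]\label{lem:ballot}
Let $X$ be a random walk started at $0$ with standard Gaussian steps. For $a,b\ge0$ and
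$k\ge0$,
\[
\P\Big(\max_{i\le k}X_i\le a,\ a-X_k\in[b,b+1]\Big)\le C\frac{(1+a)(1+b)}{(k+1)^{3/2}} .
\]
If $b=0$ and $1\le a\le D\sqrt k$, then the probability is at least $c(D)\,a\,k^{-3/2}$.
\end{lemma}
\begin{proof}
We recall the standard argument, starting from the gambler's ruin estimate
$\P(\max_{i\le k}X_i\le a)\le C(1+a)(k+1)^{-1/2}$ \cite[Theorem 5.1.7]{LL}. We may assume
$k\ge3$. On the event in question, the walk stays below $a$ during the first
$\lfloor k/3\rfloor$ steps, and the reversed walk $X_{k-i}-X_k$ stays below $b+1$ for
$i\le\lfloor k/3\rfloor$. Given these two independent pieces, the sum of the remaining steps
must fall in a prescribed unit interval, which has probability at most $Ck^{-1/2}$. Multiplying
the three bounds proves the first claim.

For the second, embed $X$ in a Brownian motion and require the latter to stay below $a$ on
$[0,k]$. By reflection, on this event $a-X_k$ has density
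$(2\pi k)^{-1/2}e^{-(a-z)^2/(2k)}(1-e^{-2az/k})$ at $z>0$. Integrate over $z\in[\frac12,1]$.
\end{proof}

\section{Covariance estimates}\label{app:B}
Let $\pk$ be $\pi/2$ times the potential kernel of $W$. We use two standard facts
\cite[Theorem 4.4.4 and Proposition 4.6.2]{LL}. First,
$\pk(z)=\log\|z\|_2+\mathrm{const}+O(\|z\|_2^{-2})$ for $z\ne0$, so that
\begin{equation}\label{eq:pk}
\pk(z)=\log|z|+O(1),\qquad
|\pk(z)-\pk(z')|\le C\frac{\|z-z'\|_\infty}{|z|\wedge|z'|}.
\end{equation}
Second,
\begin{equation}\label{eq:Grep}
G_B(v,z)=\E_z[\pk(W_{\tau_B}-v)]-\pk(z-v).
\end{equation}
Write $\log_+=\max(0,\log)$.

\begin{lemma}\label{lem:green}
Let $B$ be a rectangle, $v\in B$ and $d=\min_{y\in\partial B}|v-y|$. For all $z\in\Z^2$,
\[
G_B(v,z)=\log_+\frac{d}{|v-z|}+O(1),\qquad G_B(v,z)\le\frac{Cd}{|v-z|}.
\]
\end{lemma}
\begin{proof}
The claim is trivial unless $v,z\in B^o$. The lower bound follows from \eqref{eq:Grep},
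\eqref{eq:pk} and $G_B\ge0$. Let $\bar v$ be the mirror image of $v$ in the nearest side of
$B$. Then $G_B(v,z)$ is at most the Green function of the corresponding half-plane, which by
reflection equals $\pk(z-\bar v)-\pk(z-v)$. Since $\|v-\bar v\|_\infty=2d$ and
$|z-\bar v|\ge|z-v|$, both upper bounds follow from \eqref{eq:pk}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Let $d_v=\min_{y\in\partial V_N}|v-y|$ and $b_v=n-\log d_v$. Fix $\lambda\in[0,1]$ and put
$r=N^{1-\lambda}$. By the Gibbs--Markov property, $\phi_v(\lambda)$ is the average of $\phi$
with respect to the law of $W_{\tau_{[v]_\lambda}}$ under $\P_v$. For $B=[v]_\lambda$, the
number $d$ in Lemma~\ref{lem:green} is of order $d_v\wedge r$. The strong Markov property and
that lemma give, for all $z\in V_N$,
\begin{equation}\label{eq:Gamma}
\Gamma_v(z):=\E[\phi_v(\lambda)\phi_z]=G_{V_N}(v,z)-G_{[v]_\lambda}(v,z)
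=\log_+\frac{d_v}{r\vee|v-z|}+O(1).
\end{equation}
If $\lambda'\ge\lambda$, then $\phi_u(\lambda')$ is an average of values $\phi_z$ with
$\|z-u\|_\infty\le r$. For such $z$ we have $r\vee|v-z|\asymp r\vee|v-u|$. Hence
\[
\E[\phi_v(\lambda)\phi_u(\lambda')]=\big((n\lambda)\wedge q-b_v\big)_++O(1).
\]
Since $|d_u-d_v|\le|u-v|$, we have $q\wedge b_u=q\wedge b_v+O(1)$. So for all $\lambda$ and
$\lambda'$, in either order, this covariance is within $O(1)$ of the length of
$[0,n(\lambda\wedge\lambda')]\cap[q\wedge b_v,q]$. By bilinearity,
\[
\E[\psi_u\psi_v]=A(q)-A(q\wedge b_v)+O(1)\qquad\text{for all }u,v\in V_N .
\]
In particular $\E\psi_v^2=n-A(b_v)+O(1)$, and
\[
\E(\psi_u-\psi_v)^2=2(n-A(q))-\sum_{z=u,v}\big(A(b_z)-A(q\wedge b_z)\big)+O(1).
\]
This proves i, because $A$ is non-negative and non-decreasing. It proves ii, because $b_v=O(1)$
on $V_N'$.

For iii, let $u\ne v$ and $h=|u-v|$. Since $n-A(q)\le\sigma_{\max}^2\log_+(h/\rho)$, the case
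$h\ge\rho/100$ follows from i. This completes the proof unless $\sigma_M=0$.

Suppose now that $h<\rho/100$. The field $\psi$ is a fixed linear combination of the fields
$\phi(\lambda_i)$ with $0<\lambda_i\le\lambda^J$. It therefore suffices to show that
$\E(\phi_u(\lambda)-\phi_v(\lambda))^2\le C\sqrt{h/r}$ whenever $0<\lambda\le\lambda^J$. This
variance is the difference of two averages of $\Gamma_u-\Gamma_v$, so it is at most
\[
2\max\big\{|\Gamma_u(z)-\Gamma_v(z)|:
z\in(\partial[u]_\lambda\cup\partial[v]_\lambda)\setminus\partial V_N\big\}.
\]
For such $z$, both $|z-u|$ and $|z-v|$ are at least $\lfloor r/2\rfloor-h\ge r/3$. Hence $z$ is
outside $[v]_\lambda$ or within distance $h$ of its boundary. Lemma~\ref{lem:green}, with the
roles of $v$ and $z$ exchanged, gives $G_{[v]_\lambda}(v,z)\le Ch/r$. The same holds for $u$.

By \eqref{eq:Gamma}, it remains to bound $|G_{V_N}(u,z)-G_{V_N}(v,z)|$. If $d_v\le2\sqrt{hr}$,
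both terms are at most $C\sqrt{h/r}$ by Lemma~\ref{lem:green}. Otherwise $u$ and $v$ are at
distance at least $\sqrt{hr}$ from $\partial V_N\cup\{z\}$, and \eqref{eq:Grep} and
\eqref{eq:pk} bound the difference by $Ch/\sqrt{hr}=C\sqrt{h/r}$.
\end{proof}

\end{document}
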